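\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coroll}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\Jorth}{{\langle\perp\rangle}}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\set}[2]{\{#1\,|\,#2\}}
\DeclareMathOperator{\Real}{Re}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\mdef}{\mathcal{D}}
\newcommand{\rsub}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of Wyss's Theorems on Hamiltonians\\
  with Riesz Bases and Riccati Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

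\begin{center}
  \parbox{11cm}{\small\textbf{Abstract.}
    Wyss showed that an algebraic Riccati equation with unbounded
    coefficients has infinitely many selfadjoint solutions if its
    Hamiltonian has a Riesz basis with parentheses of generalised
    eigenvectors and satisfies suitable positivity conditions.
    In a uniformly positive setting he also obtained bounded solutions,
    their ordering and a formula representing them.
    A short self-contained proof of these theorems is given.
    Resolvent integrals are replaced by the monotonicity of Hermitian
    forms along finite-dimensional trajectories.
    In the uniformly positive setting one inequality yields the graph
    property, boundedness and bounded invertibility, with an explicit
    constant.
  } \\[1.5ex]
  \parbox{11cm}{\small\textbf{Keywords.}
    Riccati equation, Hamiltonian, Riesz basis, neutral subspace,
    Lyapunov inequality.
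  } \\[1.5ex]
  \parbox{11cm}{\small\textbf{Mathematics Subject Classification.}
    Primary 47A62; Secondary 47A15, 47B50.}
\end{center}

\section{Introduction}

Let $A,B,C$ be possibly unbounded operators on a Hilbert space $H$, with
$B$ and $C$ nonnegative. An operator $X$ solves the Riccati equation
\begin{equation}\label{eq:are}
  A^*X+XA+XBX-C=0,
\end{equation}
suitably interpreted, exactly when the Hamiltonian
\[T=\pmat{A&B\\C&-A^*}\]
leaves the graph of $X$ invariant. For matrices this is the classical
way of solving \eqref{eq:are}, see \cite{lancaster-rodman}. Kuiper and
Zwart \cite{kuiper-zwart} and Langer, Ran and van de Rotten \cite{lrr}
carried it over to operators with bounded $B$ and $C$.

Unbounded $B$ and $C$ were treated by Wyss \cite{wyss}, who proved two
main results. The first \cite[Theorem~6.3, Corollary~6.6]{wyss} produces
infinitely many selfadjoint solutions from a Riesz basis of
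finite-dimensional spectral subspaces of $T$. The second
\cite[Theorem~7.7]{wyss} concerns uniformly positive $B,C$ and a Riesz
basis of Jordan chains with eigenvalues in a vertical strip. There the
solutions are bounded, boundedly invertible, and related to two extremal
solutions $X_\pm$ by
\begin{equation}\label{eq:rel}
  X_-\leq X\leq X_+,\qquad X=X_+P+X_-(I-P),\qquad P^2=P.
\end{equation}
The later papers \cite{wjz,tretter-wyss,wyss19} deal with other
settings, namely boundary control and dichotomous Hamiltonians.

We prove both results in full, as Theorems~\ref{theo:sol}
and~\ref{theo:bnd}. Nothing is used beyond linear algebra and basic
functional analysis. The simplification has three sources.
\begin{itemize}
\item The invariant subspaces are read off from two identities for the
  projections onto the root subspaces. No description of the domain or
  the resolvent set of $T$ is needed, and no Krein space theory.
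\item One monotonicity lemma is applied to three kinds of Hermitian
  forms. It gives the signs of $X_\pm$, the uniform definiteness of
  their graphs, and the comparison with an arbitrary weak solution.
  This replaces the principal value integral and the $L^2$ resolvent
  estimate of \cite[Lemmas~5.4 and~5.5]{wyss}, and also the spectral
  analysis of $A+BX_\pm$.
\item A vector $x_++x_-$ of a neutral invariant subspace, split
  according to the two half-planes, is paired with its reflection
  $x_+-x_-$. The Cauchy--Schwarz inequality then bounds $X$ and $X^{-1}$
  at once. The angle estimate \cite[Lemma~7.6]{wyss} is not needed, and
  the second theorem no longer depends on the first.
\end{itemize}
In addition, the uniqueness of $X_\pm$ is checked on eigenvectors alone,
without the induction along Jordan chains in \cite[Lemma~5.8]{wyss}.

Several ingredients come from earlier work. The two indefinite inner
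products are those of \cite{kuiper-zwart,lrr,wyss}. The resolvent test
for the graph property in Lemma~\ref{lem:test} is the argument of
\cite[Theorem~6.3]{wyss}, compare \cite{lrr}; it is short already, and
we only arrange it so that it serves three purposes. The monotonicity
lemma is Lyapunov's classical argument, familiar from inertia theory
\cite{carlson-schneider}. The reflection occurs in
\cite{langer-tretter,lrr,wyss} as the value of a resolvent integral,
where it determines the signs of the two spectral subspaces. The
relations \eqref{eq:rel} and the completion of the square used for the
first of them go back to Willems \cite{willems}, see also
\cite{opmeer-iftime}. Lemma~\ref{lem:dom} is a version of a result of
Makarov, Schmitz and Seelmann \cite[Section~4]{mss}.

The article is arranged as follows. Sections~\ref{sec:rb}
and~\ref{sec:ham} fix the notation for Riesz bases and Hamiltonians.
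Section~\ref{sec:inv} contains the projection identities and the
monotonicity lemma. The two theorems are proved in
Sections~\ref{sec:sol} and~\ref{sec:bnd}. The example in
Section~\ref{sec:ex} shows that our bound for $\|X\|$ is asymptotically
attained.

\section{Riesz bases and their projections}
\label{sec:rb}

Let $T$ be an operator on a separable complex Hilbert space $V$. A
subspace $U$ is \emph{$T$-invariant} if $T(U\cap\mdef(T))\subset U$.
A sequence of closed subspaces with dense span is a \emph{Riesz basis of
subspaces} if its members are pairwise orthogonal for some equivalent
scalar product.

\begin{definition}
  A Riesz basis of subspaces $(V_k)_{k\in\bbN}$ is \emph{spectral} for
  $T$ if the $V_k$ are finite-dimensional $T$-invariant subspaces of
  $\mdef(T)$ and the sets $\sigma_k=\sigma(T|_{V_k})$ are pairwise
  disjoint. A subspace is \emph{compatible} if it is the closed span of
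  subspaces $U_k\subset V_k$.
\end{definition}

The ``finitely spectral'' bases of \cite{wyss} are the spectral ones for
which, in addition, $T$ is closed and $\sum_kV_k$ is a core. We shall
not need these two conditions.

For $\lambda\in\sigma_k$ let $\rsub(\lambda)$ be the generalised
eigenspace of $T|_{V_k}$. Let $P_\lambda$ be the projection of $V$ onto
$V_k$ along the other $V_j$, followed by the spectral projection of
$T|_{V_k}$ onto $\rsub(\lambda)$. For all remaining $\lambda\in\bbC$ put
$\rsub(\lambda)=\{0\}$ and $P_\lambda=0$. Then each $P_\lambda$ is
bounded, $P_\lambda P_\mu=0$ for $\lambda\neq\mu$, and
\begin{equation}\label{eq:exp}
  x=\lim_{n\to\infty}Q_nx\quad\text{for all }x\in V,\qquad
  Q_n=\sum_{k\leq n}\sum_{\lambda\in\sigma_k}P_\lambda.
\end{equation}
We use the algebraic sums and the closed subspaces
\[W=\sum_\lambda\rsub(\lambda),\quad
  W_\pm=\sum_{\pm\Real\lambda>0}\rsub(\lambda),\quad
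  U_\pm=\overline{W_\pm},\quad
  U_\sigma=\overline{\sum_{\lambda\in\sigma}\rsub(\lambda)}
  \quad(\sigma\subset\bbC).\]

A \emph{Riesz basis of Jordan chains} is an orthonormal basis for an
equivalent scalar product which is partitioned into finite chains
$e_1,\dots,e_r$ with $(T-\lambda)e_1=0$ and $(T-\lambda)e_j=e_{j-1}$ for
$j\geq2$. If all eigenvalues have finite multiplicity, then collecting
the chains with the same eigenvalue gives a spectral Riesz basis of
subspaces.

\section{Hamiltonians and graph subspaces}
\label{sec:ham}

From now on $H$ is a separable complex Hilbert space whose scalar
product $(\cdot|\cdot)$ is linear in the first argument, and
$V=H\times H$.

\begin{definition}
  Let $A,B,C$ be densely defined on $H$, with $B,C$ symmetric and
  nonnegative, $\mdef(A)\subset\mdef(C)$ and
  $\mdef(A^*)\subset\mdef(B)$. We call
  \[T=\pmat{A&B\\C&-A^*},\qquad\mdef(T)=\mdef(A)\times\mdef(A^*),\]
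  a \emph{nonnegative Hamiltonian}.
\end{definition}

This includes the diagonally dominant nonnegative Hamiltonians of
\cite{wyss}. For $x=(u,v)$ and $x'=(u',v')$ in $V$ define the Hermitian
forms
\[\braket{x}{x'}=i(u|v')-i(v|u'),\qquad [x|x']=(u|v')+(v|u').\]
Both are bounded and non-degenerate. Inserting the entries of $T$, we
find
\begin{align}
  \braket{Tx}{x'}&=-\braket{x}{Tx'},\label{eq:skew}\\
  \Real[Tx|x]&=(Bv|v)+(Cu|u)\geq0\label{eq:accr}
\end{align}
for $x,x'\in\mdef(T)$. Moreover
\begin{equation}\label{eq:null}
  \Real[Tx|x]=0\quad\Longrightarrow\quad Bv=Cu=0,
\end{equation}
since $|(Bv|w)|^2\leq(Bv|v)(Bw|w)$ for $w$ in the dense set $\mdef(B)$,
and likewise for $C$.

Write $U^\Jorth$ for the orthogonal complement of a subspace $U$ with
respect to $\braket{\cdot}{\cdot}$. We call $U$ \emph{neutral} if
$U\subset U^\Jorth$ and \emph{hypermaximal neutral} if $U=U^\Jorth$; in
\cite{wyss} these terms carry the prefix $J_1$. If $U$ is neutral, the
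two summands of $[x|x']$ agree:
\begin{equation}\label{eq:half}
  [x|x']=2(u|v')=2(v|u'),\qquad x,x'\in U.
\end{equation}

The graph $\Gamma(X)=\set{(u,Xu)}{u\in\mdef(X)}$ of an operator $X$ on
$H$ meets $\mdef(T)$ in the vectors with
$u\in\mdef_X:=\mdef(A)\cap X^{-1}\mdef(A^*)$. So its $T$-invariance is,
by definition, the Riccati equation
\begin{equation}\label{eq:req}
  Au+BXu\in\mdef(X),\quad X(Au+BXu)=Cu-A^*Xu,\qquad u\in\mdef_X.
\end{equation}

\begin{lemma}\label{lem:graph}
  A subspace $U$ is the graph of a selfadjoint operator if and only if
  it is hypermaximal neutral and contains no vector $(0,g)$ with
  $g\neq0$.
\end{lemma}
\begin{proof}
  The last condition says that $U=\Gamma(X)$ for some operator $X$. If
  $g\perp\mdef(X)$, then $(0,g)\in U^\Jorth$; so $U=U^\Jorth$ forces $X$
  to be densely defined. For densely defined $X$ we have
  $\Gamma(X)^\Jorth=\Gamma(X^*)$ by the definition of $X^*$.
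\end{proof}

\section{Compatible invariant subspaces}
\label{sec:inv}

In this section $T$ is a nonnegative Hamiltonian with a spectral Riesz
basis of subspaces. Put $\lambda^\#=-\overline{\lambda}$.

\begin{prop}\label{prop:proj}
  For every $\lambda\in\bbC$,
  \[\braket{P_\lambda x}{y}=\braket{x}{P_{\lambda^\#}y}\quad(x,y\in V),
    \qquad P_\lambda Tx=TP_\lambda x\quad(x\in\mdef(T)).\]
  Moreover $\rsub(\lambda)$ is the full root subspace of $T$ at
  $\lambda$, and $\sigma_p(T)^\#=\sigma_p(T)$.
\end{prop}
\begin{proof}
  Let $x\in\rsub(\lambda)$ and $y\in\rsub(\mu)$ with
  $\mu\neq\lambda^\#$. For large $n$, \eqref{eq:skew} gives
  $0=\braket{(T-\lambda)^nx}{y}=\braket{x}{(\lambda^\#-T)^ny}$. As
  $\lambda^\#-T$ maps $\rsub(\mu)$ onto itself, $\rsub(\lambda)$ and
  $\rsub(\mu)$ are orthogonal for $\braket{\cdot}{\cdot}$. This proves
  the first identity on $W$, and by continuity on $V$.

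  The second identity is clear on $W$. For $x\in\mdef(T)$ and $y\in W$
  we therefore get
  \[\braket{P_\lambda Tx}{y}=-\braket{x}{TP_{\lambda^\#}y}
    =-\braket{x}{P_{\lambda^\#}Ty}=\braket{TP_\lambda x}{y},\]
  and $W$ is dense. If now $(T-\lambda)^nx=0$, then
  $(T-\lambda)^nP_\mu x=0$, so $P_\mu x=0$ for $\mu\neq\lambda$ and
  $x\in\rsub(\lambda)$ by \eqref{eq:exp}. Finally, the first identity
  shows that $P_\lambda=0$ if and only if $P_{\lambda^\#}=0$.
\end{proof}

\begin{lemma}\label{lem:comp}
  A subspace $U$ is $T$-invariant and compatible if and only if it is
  the closed span of $T$-invariant subspaces
  $N_\lambda\subset\rsub(\lambda)$. In this case
  \begin{equation}\label{eq:comp}
    U=\set{x\in V}{P_\lambda x\in N_\lambda\text{ for all }\lambda},
  \end{equation}
  and $U$ is invariant under all $P_\lambda$ and all $(T-z)^{-1}$,
  $z\in\varrho(T)$.
\end{lemma}
\begin{proof}
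  An invariant compatible $U$ is the closed span of the
  finite-dimensional invariant spaces $U\cap V_k$, and each of these is
  the sum of its generalised eigenspaces. Conversely, the closed span
  $U$ of such $N_\lambda$ is compatible, and
  $P_\lambda U\subset N_\lambda$ by continuity. Together with
  \eqref{eq:exp} this gives \eqref{eq:comp}. The operators $T$ and
  $(T-z)^{-1}$ commute with $P_\lambda$ and preserve the
  finite-dimensional spaces $N_\lambda$, so they leave $U$ invariant.
\end{proof}

Suppose that $T$ has no eigenvalue on $i\bbR$. As in \cite{wyss}, we
call $\sigma$ an \emph{sc-set} if $\sigma_p(T)$ is the disjoint union of
$\sigma$ and $\sigma^\#$. The eigenvalues in the right half-plane form
an sc-set, and so do those in the left half-plane. If $\dim H=\infty$,
there are infinitely many eigenvalues and hence infinitely many sc-sets.

\begin{coroll}\label{cor:sc}
  If $\sigma_p(T)\cap i\bbR=\varnothing$ and $\sigma$ is an sc-set, then
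  $U_\sigma$ is hypermaximal neutral, $T$-invariant and compatible.
\end{coroll}
\begin{proof}
  Lemma~\ref{lem:comp} applies to $U_\sigma$. By
  Proposition~\ref{prop:proj}, $x\in U_\sigma^\Jorth$ means that
  $P_\mu x=0$ for all $\mu\in\sigma^\#=\sigma_p(T)\setminus\sigma$. By
  \eqref{eq:comp} this means $x\in U_\sigma$.
\end{proof}

The form in the following monotonicity lemma need not be bounded.

\begin{lemma}\label{lem:lyap}
  Let $h$ be a Hermitian form on $W$ with $\Real h(Tx,x)\geq0$ for all
  $x\in W$. Then $\pm h(x,x)\geq0$ for $x\in W_\pm$.
\end{lemma}
\begin{proof}
  A vector $x\in W_\pm$ lies in a finite-dimensional invariant subspace
  of $W_\pm$. There we form $x(t)=e^{tT}x$. The function $h(x(t),x(t))$
  has derivative $2\Real h(Tx(t),x(t))\geq0$ and tends to $0$ as
  $t\to\mp\infty$.
\end{proof}

\section{Selfadjoint solutions}
\label{sec:sol}

We consider the following two conditions from \cite{wyss}:
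\begin{itemize}
\item[(a)] $B>0$, that is, $(Bv|v)>0$ for $0\neq v\in\mdef(B)$.
\item[(b)] Some connected component $\Omega$ of $\varrho(A)$ meets
  $\varrho(T)\cap i\bbR$, and the vectors $(A-z)^{-1}B^*w$ with
  $z\in\Omega$, $w\in\mdef(B^*)$ span a dense subspace of $H$.
\end{itemize}

\begin{lemma}\label{lem:test}
  Let $T$ be a nonnegative Hamiltonian with
  $\varrho(T)\cap i\bbR\neq\varnothing$, and let $U$ be a neutral
  subspace invariant under all resolvents of $T$. If (a) or (b) holds,
  then $(0,g)\in U$ implies $g=0$. If $C>0$, then $(f,0)\in U$ implies
  $f=0$.
\end{lemma}
\begin{proof}
  Let $y=(f,g)\in U$ with $f=0$ or $g=0$. For
  $z\in\varrho(T)\cap i\bbR$ put $x=(u,v)=(T-z)^{-1}y\in U$. Then
  $\Real[Tx|x]=\Real[y|x]=0$ by \eqref{eq:half}. So \eqref{eq:null}
  gives
  \[Bv=Cu=0,\qquad f=(A-z)u,\qquad g=-(A-z)^*v.\]
  If $C>0$, then $u=0$ and $f=0$. If $B>0$, then $v=0$ and $g=0$.
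  In case (b) we obtain, for $z\in\Omega\cap\varrho(T)\cap i\bbR$ and
  $w\in\mdef(B^*)$,
  \[\bigl((A-z)^{-1}B^*w\big|g\bigr)=-(B^*w|v)=-(w|Bv)=0.\]
  The left side is holomorphic in $z\in\Omega$ and vanishes on a
  segment. Hence it vanishes on $\Omega$, and $g=0$.
\end{proof}

\begin{theo}\label{theo:sol}
  Let $T$ be a nonnegative Hamiltonian with a spectral Riesz basis of
  subspaces. Assume $\varrho(T)\cap i\bbR\neq\varnothing$ and one of
  the conditions (a), (b).
  \begin{itemize}
  \item[(i)] Each hypermaximal neutral, $T$-invariant, compatible
    subspace $U$ is the graph of a selfadjoint solution $X$ of
    \eqref{eq:req}, and $\mdef_X$ is a core for $X$.
  \item[(ii)] $T$ has no eigenvalue on $i\bbR$ if and only if
    \begin{equation}\label{eq:obs}
      \ker(A-it)\cap\ker C=\{0\}\quad\text{for all }t\in\bbR.
    \end{equation}
    In this case each sc-set $\sigma$ gives a selfadjoint solution
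    $X_\sigma$ with graph $U_\sigma$, and different sc-sets give
    different solutions. The solutions $X_\pm$ with graphs $U_\pm$
    satisfy $X_+\geq0$ and $X_-\leq0$.
  \item[(iii)] If $C>0$, then all $X_\sigma$ are injective. Moreover,
    among the selfadjoint solutions of \eqref{eq:req} with compatible
    graph, $X_+$ is the only nonnegative one and $X_-$ the only
    nonpositive one.
  \end{itemize}
\end{theo}
\begin{proof}
  (i): By Lemmas~\ref{lem:comp}, \ref{lem:test} and~\ref{lem:graph},
  $U=\Gamma(X)$ with $X$ selfadjoint. Invariance is \eqref{eq:req}. The
  core property says that $U\cap\mdef(T)$ is dense in $U$, which holds
  since $U\cap\mdef(T)$ contains every $U\cap V_k$.

  (ii): If $u\in\ker(A-it)\cap\ker C$, then $(u,0)\in\ker(T-it)$.
  Conversely, assume \eqref{eq:obs} and let $Tx=itx$, $x=(u,v)$. By
  \eqref{eq:null} we have $Bv=Cu=0$, so $(A-it)u=0$ and $u=0$. Then
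  $\bbC x$ is neutral and invariant under the resolvents, and
  Lemma~\ref{lem:test} gives $v=0$.

  The solutions $X_\sigma$ come from Corollary~\ref{cor:sc} and (i), and
  they are distinct by \eqref{eq:comp}. Lemma~\ref{lem:lyap} with
  $h=[\cdot|\cdot]$ shows that $\pm[x|x]\geq0$ on $W_\pm$, hence on
  $U_\pm$. For $x=(u,X_\pm u)$ this reads $\pm2(X_\pm u|u)\geq0$.

  (iii): Injectivity is the last assertion of Lemma~\ref{lem:test}. Let
  $X$ be a selfadjoint solution with $\pm X\geq0$ and compatible graph,
  and take $N_\lambda$ as in Lemma~\ref{lem:comp}. If
  $N_\lambda\neq\{0\}$, it contains an eigenvector $x=(u,Xu)$. Then
  $u\neq0$ and
  \[0<(Cu|u)\leq\Real[Tx|x]=2(Xu|u)\Real\lambda,\]
  so $\pm\Real\lambda>0$. Thus $\Gamma(X)\subset U_\pm$, that is,
  $X\subset X_\pm$. Both operators are selfadjoint, so they are equal.
\end{proof}

\section{Bounded solutions}
\label{sec:bnd}

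Following \cite{wyss}, we call $T$ \emph{r0-diagonally dominant} if
there are points $z_k\in\varrho(A)\cap\varrho(-A^*)$ with
\[\|C(A-z_k)^{-1}\|\to0,\qquad\|B(A^*+z_k)^{-1}\|\to0.\]
If $G$ and $S$ are the diagonal and off-diagonal parts of $T$, this
says $\|S(G-z_k)^{-1}\|\to0$. Since $T-z_k=(I+S(G-z_k)^{-1})(G-z_k)$, we
have $z_k\in\varrho(T)$ for large $k$. In particular $T$ is closed.

For $X$ in the space $L(H)$ of bounded operators defined on all of $H$,
we consider the Riccati equation in the strong form
\begin{equation}\label{eq:strong}
  Xu\in\mdef(A^*),\quad A^*Xu+XAu+XBXu-Cu=0,\qquad u\in\mdef(A).
\end{equation}

\begin{lemma}\label{lem:dom}
  Let $T$ be r0-diagonally dominant, $X,Y\in L(H)$, and $z=z_k$ with $k$
  sufficiently large.
  \begin{itemize}
  \item[(i)] $\Gamma(X)$ is $(T-z)^{-1}$-invariant if and only if
    \eqref{eq:strong} holds.
  \item[(ii)] If $\set{(Yv,v)}{v\in H}$ is $(T-z)^{-1}$-invariant, then
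    $Y\mdef(A^*)\subset\mdef(A)$.
  \end{itemize}
\end{lemma}
\begin{proof}
  (i): For large $k$ the operator
  $K=A^*+z+XB=(I+XB(A^*+z)^{-1})(A^*+z)$ maps $\mdef(A^*)$ bijectively
  onto $H$. For $(u,v)\in\mdef(T)$ we have
  \[(T-z)(u,v)\in\Gamma(X)\quad\Longleftrightarrow\quad
    Kv=Cu-X(A-z)u.\]
  So $(T-z)^{-1}\Gamma(X)$ is the graph of $K^{-1}(C-X(A-z))$, an
  operator with domain $\mdef(A)$. It is a restriction of $X$ exactly
  when \eqref{eq:strong} holds.

  (ii): In the same way $A-z-YC$ maps $\mdef(A)$ onto $H$. Given
  $v\in\mdef(A^*)$, choose $u\in\mdef(A)$ with
  $(A-z-YC)u=-Bv-Y(A^*+z)v$. Then $(T-z)(u,v)$ lies in the given
  subspace. Hence so does $(u,v)$, and $Yv=u\in\mdef(A)$.
\end{proof}

For the rest of this section we assume:
\begin{itemize}
\item[(U)] $T$ is a nonnegative Hamiltonian with $B,C\geq\gamma>0$. It
  has a Riesz basis of Jordan chains, its eigenvalues have finite
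  multiplicity, and
  \[a:=1+\sup\set{|\Real\lambda|}{\lambda\in\sigma_p(T)}<\infty.\]
\end{itemize}
Let $(\cdot|\cdot)_0$ be the scalar product in which this basis is
orthonormal. Choose $m,M>0$ with
$m\|x\|_0^2\leq\|x\|^2\leq M\|x\|_0^2$, and put
\[\eps=\frac{\gamma m}{a},\qquad
  \kappa=\frac{2M}{\eps}=\frac{2aM}{\gamma m}.\]
By \eqref{eq:accr}, an eigenvector satisfies
$\gamma\|x\|^2\leq[x|x]\Real\lambda$, so there are no eigenvalues on
$i\bbR$. Thus $V=U_+\oplus U_-$, and the sum is orthogonal for
$(\cdot|\cdot)_0$. The two components of $x$ are
$x_\pm=\sum_{\pm\Real\lambda>0}P_\lambda x$. If $U$ is $T$-invariant and
compatible, Lemma~\ref{lem:comp} therefore shows that
\begin{equation}\label{eq:split}
  x\in U\quad\Longrightarrow\quad x_\pm\in U\cap U_\pm.
\end{equation}

\begin{prop}\label{prop:key}
  Assume (U). Then
  \begin{equation}\label{eq:unif}
    \pm[x|x]\geq\eps\|x\|_0^2,\qquad x\in U_\pm,
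  \end{equation}
  and on every neutral, $T$-invariant, compatible subspace $U$ we have
  \begin{equation}\label{eq:key}
    \|x\|\leq\kappa\min\{\|u\|,\|v\|\},\qquad x=(u,v)\in U.
  \end{equation}
\end{prop}
\begin{proof}
  On $W$, the operator $T$ is the sum of the diagonal operator of its
  eigenvalues and the shift along the Jordan chains. The shift is a
  contraction for $\|\cdot\|_0$, so
  $|\Real(Tx|x)_0|\leq a\|x\|_0^2$. Hence
  \[\eps\,|\Real(Tx|x)_0|\leq\gamma\|x\|^2\leq\Real[Tx|x],
    \qquad x\in W.\]
  Lemma~\ref{lem:lyap} thus applies to both forms
  $[\cdot|\cdot]\mp\eps(\cdot|\cdot)_0$. This gives \eqref{eq:unif} on
  $W_\pm$, and by continuity on $U_\pm$.

  For $x\in U$ put $x'=x_+-x_-$. Then $x'\in U$ by \eqref{eq:split}, and
  $\|x'\|_0=\|x\|_0$. From \eqref{eq:unif} and \eqref{eq:half} we obtain
  \begin{align*}
    \frac{\eps}{M}\|x\|\,\|x'\|\leq\eps\|x\|_0^2
    &\leq[x_+|x_+]-[x_-|x_-]\\
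    &=\Real[x|x']\leq2\min\{\|u\|,\|v\|\}\,\|x'\|.
  \end{align*}
  Since $x'\neq0$ for $x\neq0$, this proves \eqref{eq:key}.
\end{proof}

\begin{theo}\label{theo:bnd}
  Let $T$ be r0-diagonally dominant and satisfy (U).
  \begin{itemize}
  \item[(i)] Each hypermaximal neutral, $T$-invariant, compatible
    subspace $U$ is the graph of a selfadjoint, boundedly invertible
    solution $X\in L(H)$ of \eqref{eq:strong}, with
    $X\mdef(A)=\mdef(A^*)$ and $\|X\|,\|X^{-1}\|\leq\kappa$. The
    solutions $X_\pm$ with graphs $U_\pm$ satisfy
    $\pm X_\pm\geq\kappa^{-1}$, and
    \begin{equation}\label{eq:order}
      X_-\leq X\leq X_+,\qquad X_-^{-1}\leq X^{-1}\leq X_+^{-1}.
    \end{equation}
  \item[(ii)] Let $X$ be closed and symmetric with
    $\mdef(A)\subset\mdef(X)$, $X\mdef(A)\subset\mdef(B)$ and
    \begin{equation}\label{eq:weak}
      (Xu|Aw)+(Au|Xw)+(BXu|Xw)=(Cu|w),\qquad u,w\in\mdef(A).
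    \end{equation}
    Then $X\in L(H)$, $X$ solves \eqref{eq:strong}, and
    $X_-\leq X\leq X_+$. If $T$ has a compact resolvent, then moreover
    $\Gamma(X)$ is hypermaximal neutral, $T$-invariant and compatible,
    so that (i) applies to it.
  \item[(iii)] If $X\in L(H)$ has a $T$-invariant compatible graph, then
    \[X=X_+P+X_-(I-P)\]
    for some projection $P\in L(H)$.
  \end{itemize}
\end{theo}
\begin{proof}
  (i): By \eqref{eq:key} and Lemma~\ref{lem:graph}, $U=\Gamma(X)$ where
  $X$ is selfadjoint and $\kappa^{-1}\|u\|\leq\|Xu\|\leq\kappa\|u\|$.
  Hence $X$ and $X^{-1}$ belong to $L(H)$ and have norm at most
  $\kappa$. As $U$ is invariant under all resolvents,
  Lemma~\ref{lem:dom} with $Y=X^{-1}$ gives \eqref{eq:strong} and
  $X\mdef(A)=\mdef(A^*)$. By Corollary~\ref{cor:sc} all this applies to
  $U_\pm$, and \eqref{eq:unif} yields
  $\pm2(X_\pm u|u)\geq\eps M^{-1}\|u\|^2$.

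  For $x=(u,Xu)$ write $x_\pm=(u_\pm,v_\pm)$. By \eqref{eq:split},
  \begin{equation}\label{eq:parts}
    u=u_++u_-,\qquad v_\pm=Xu_\pm=X_\pm u_\pm.
  \end{equation}
  The selfadjoint operators $X_+-X$ and $X-X_-$ thus annihilate $u_+$
  and $u_-$, respectively. Therefore
  \begin{align*}
    ((X_+-X)u|u)&=((X_+-X_-)u_-|u_-)\geq0,\\
    ((X-X_-)u|u)&=((X_+-X_-)u_+|u_+)\geq0.
  \end{align*}
  The vector $v=v_++v_-$ also ranges over $H$, and we have
  $X^{-1}v_\pm=X_\pm^{-1}v_\pm$ and $X_+^{-1}\geq0\geq X_-^{-1}$. So the
  same two lines prove the inequalities for the inverses.

  (ii): On $W$ consider the Hermitian form
  $h(x,x')=[x|x']-2(Xu|u')$, where $x=(u,v)$ and $x'=(u',v')$. Using the
  symmetry of $X$, then \eqref{eq:weak} with $w=u$, we get
  \begin{align*}
    \Real h(Tx,x)&=(Bv|v)+(Cu|u)-2\Real(Au+Bv|Xu)\\
    &=(B(v-Xu)|v-Xu)\geq0.
  \end{align*}
  By Lemma~\ref{lem:lyap},
  \begin{equation}\label{eq:compare}
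    \pm\bigl([x|x]-2(Xu|u)\bigr)\geq0
  \end{equation}
  for $x\in W_\pm$. Since $T$ and $X$ are closed, the closed graph
  theorem shows that $(u,v)\mapsto Xu$ is continuous on $\mdef(T)$ with
  the graph norm of $T$. For $x\in U_\pm\cap\mdef(T)$ we have
  $Q_nx\in W_\pm$, $Q_nx\to x$ and $TQ_nx=Q_nTx\to Tx$. So
  \eqref{eq:compare} holds for all such $x$. By (i) we may take
  $x=(u,X_\pm u)$ with any $u\in\mdef(A)$, which gives
  \[(X_-u|u)\leq(Xu|u)\leq(X_+u|u),\qquad u\in\mdef(A).\]
  By polarisation, $X$ is bounded on the dense subspace $\mdef(A)$.
  Being closed and symmetric, $X$ is a selfadjoint element of $L(H)$,
  and the inequalities extend to $H$. Now \eqref{eq:weak} reads
  $(Xu|Aw)=(Cu-XAu-XBXu|w)$, which is \eqref{eq:strong}. In particular,
  $U=\Gamma(X)$ is hypermaximal neutral and $T$-invariant.

  Suppose that $T$ has a compact resolvent. By Lemma~\ref{lem:dom}, $U$
  is invariant under some $R=(T-z)^{-1}$. Let $\lambda\in\sigma_p(T)$
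  and $\mu=(\lambda-z)^{-1}$. As $R|_U$ is compact and $\mu\neq0$, the
  Riesz decomposition theorem \cite[Chapter~3]{kress} states that
  \[U=\ker(R|_U-\mu)^n\oplus(R-\mu)^nU\quad\text{for all large }n.\]
  The operator $R-\mu$ commutes with every $P_\nu$. It is invertible on
  $\rsub(\nu)$ for $\nu\neq\lambda$, so $P_\lambda$ is the identity on
  the first summand. It is nilpotent on $\rsub(\lambda)$, so $P_\lambda$
  vanishes on the second summand for large $n$. Thus
  $P_\lambda U\subset U$ for all $\lambda$, and $U$ is compatible by
  \eqref{eq:exp}.

  (iii): The relations \eqref{eq:parts} use only \eqref{eq:split}, so
  they hold here too. Put $Pu=u_+$. Then $P$ is bounded, and $P^2=P$
  because $(u_+,Xu_+)\in U_+$. Finally
  $Xu=X_+u_++X_-u_-=X_+Pu+X_-(I-P)u$.
\end{proof}

\section{An example}
\label{sec:ex}

\begin{example}
  Let $(e_k)_{k\in\bbN}$ be an orthonormal basis of $H$, let $\alpha>0$,
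  and take $B=C=I$ and the normal operator $A$ with
  $Ae_k=(\alpha+ik)e_k$. Then $T$ is r0-diagonally dominant, as one sees
  with real $z_k\to\infty$. On $\bbC e_k\times\bbC e_k$ it acts as the
  normal matrix
  \[ik+\pmat{\alpha&1\\1&-\alpha},\]
  with eigenvalues $ik\pm\beta$, where $\beta=\sqrt{1+\alpha^2}$. So (U)
  holds with $\gamma=m=M=1$ and $\kappa=2(1+\beta)$. The eigenvectors
  are $(e_k,(-\alpha\pm\beta)e_k)$, whence $X_\pm=(-\alpha\pm\beta)I$
  and
  \[\frac{\|X_-\|}{\kappa}=\frac{\|X_+^{-1}\|}{\kappa}
    =\frac{\alpha+\beta}{2(1+\beta)}\to1\quad\text{as }\alpha\to\infty.\]
  The factor $2$ in the definition of $\kappa$ therefore cannot be
  lowered.
\end{example}

\end{document}
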